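\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[colorlinks=false,breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eps}{\varepsilon}

\title{Undistorted trees in vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Papasoglu asked whether the star with four infinite rays embeds quasi-isometrically into every 1-ended vertex-transitive graph. We prove this for any finite number of rays, and obtain the following alternative. Either a locally finite vertex-transitive graph has polynomial growth, or a subdivision of the infinite binary tree embeds quasi-isometrically into it. Both results come from a general embedding theorem for trees. It also shows that undistorted trees determine the volume exponent, and it yields a version of Halin's grid theorem with linear divergence.
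\end{abstract}

\section{Introduction}

Let $R_n$ be the tree formed by $n$ rays that share their first vertex and nothing else. By Halin's grid theorem \cite{Halin}, every 1-ended, locally finite, vertex-transitive graph $G$ contains a subdivision of the half-grid, and Georgakopoulos \& Hamann \cite{GH} upgraded this to the whole hexagonal lattice. Such subgraphs can be badly distorted by the metric of $G$, and \cite{GH} asks how much geometry can be retained. If we insist on quasi-isometric embeddings, then even the simplest trees cause difficulties: $R_3$ always embeds, and Papasoglu asked whether $R_4$ does \cite[Question~4.4]{GH}. We answer this question, and show more generally that the undistorted trees in $G$ record its growth.

Write $v(r)$ for the number of vertices within distance $r$ of a fixed vertex, and call $\limsup_{r\to\infty} \log\log v(r)/\log r$ the \emph{volume exponent} of the graph.

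\begin{theorem}\label{main}
Let $G$ be an infinite, connected, locally finite, quasi-transitive graph.
\begin{enumerate}[\rm(i)]
\item If $G$ is not quasi-isometric to the double ray, then $R_n$ embeds quasi-isometrically into $G$ for every $n\in\N$.
\item Either $G$ has polynomial growth, or a subdivision of the infinite binary tree embeds quasi-isometrically into $G$, but not both.
\item The volume exponent of $G$ is the supremum of the volume exponents of the bounded-degree trees that embed quasi-isometrically into $G$.
\end{enumerate}
\end{theorem}

Together with Gromov's theorem, (ii) is a geometric analogue of the Tits alternative that holds for all finitely generated groups: such a group is virtually nilpotent if and only if no tree with infinitely many ends embeds quasi-isometrically into it. Subdividing is necessary, because there are groups of intermediate growth. For Grigorchuk's group, whose volume exponent is $0.767\ldots$ \cite{EZ}, part (iii) provides undistorted trees with exponent arbitrarily close to this value.

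\medskip
All three parts are deduced from one embedding theorem. Call a tree $T$ \emph{$\kappa$-porous}, where $0<\kappa\le 1$, if every path of length $\ell$ in $T$ has a subpath of length at least $\kappa\ell$ whose inner vertices all have degree 2 in $T$. Call it \emph{porous} if this holds for some $\kappa$. The \emph{doubling function} $n_T(r)$ is the least $n\ge 2$ such that every vertex set of diameter at most $r$ in $T$ can be split into at most $n$ sets of diameter at most $r/2$. Its counterpart for a vertex-transitive graph is
\[
D(s):=v(5s)/v(s).
\]

\begin{theorem}\label{embedding}
For every $\kappa\in(0,1]$ there is $C\in\N$ with the following property. Let $G$ be a connected, locally finite, vertex-transitive graph, and let $T$ be a $\kappa$-porous tree. Suppose that for some $R\in \N$ we have
\begin{equation}\label{hyp}
n_T(r)^C\le D(s)\qquad\text{for all $r\ge1$ and $s\in\N$ with } Rr\le s\le CRr .
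\end{equation}
Then $T$ embeds quasi-isometrically into $G$.
\end{theorem}

A condition of the same shape, with the exponent on the other side, is necessary (Remark~\ref{necessary}). Under a regularity assumption on $v$ the gap closes, and we can say exactly which porous trees embed.

\begin{corollary}\label{exact}
Let $G$ be an infinite, connected, locally finite, vertex-transitive graph such that $v(\lambda r)\ge v(r)^2$ for some $\lambda\in\N$ and all $r\in\N$. A porous tree $T$ of bounded degree embeds quasi-isometrically into $G$ if and only if there is $a\in \N$ such that, for every $r\in\N$, all balls of radius $r$ in $T$ have at most $v(ar)$ vertices.
\end{corollary}

The assumption on $v$ holds whenever $\log v(r)$ is comparable to $r^\alpha$ for some $0<\alpha\le1$. It also holds for every infinite group that is quasi-isometric to its direct square, such as Grigorchuk's.

\medskip
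Albrechtsen \& Hamann \cite{AH2} proved that every 1-ended, locally finite, quasi-transitive graph has a diverging half-grid minor, and in particular infinitely many pairwise diverging rays; see also \cite{AH1}. These results give no rate of divergence. In Section~\ref{sec halin} we find a half-grid whose vertical rays are quasi-geodesics that diverge linearly, which is the fastest possible rate.

Theorem~\ref{main} was known for graphs that contain an undistorted binary tree. These include the non-amenable graphs, by Benjamini \& Schramm \cite{BS}, and the solvable groups of exponential growth, by Cornulier \& Tessera \cite{CT}. The case of polynomial growth is easy. What is new is the general amenable case, in which no structure theory is available. The question whether exponential growth forces an unsubdivided binary tree, which goes back to Rosenblatt \cite{Ros}, is not addressed here, as that tree is not porous. If distortion is ignored, then the growth of a Cayley graph is realised by a geodesic spanning tree, an observation exploited by Lyons \cite{Lyons}. Conditions similar to porosity occur in work on Euclidean embeddings of trees \cite{GKL,LNP}.

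\medskip
To prove Theorem~\ref{embedding} we cut $T$ into segments whose lengths are comparable to their distance from the branch vertices, and map each segment to a random geodesic. Displacing things by a random element of a ball is a familiar device, which underlies the isoperimetric inequality of \cite{CSC}. Here it makes a collision unlikely at any given place and scale. The failure probabilities need not be summable over the scales, so we fix the segments from short to long, applying the Lov\'asz Local Lemma once per scale. Finally we straighten the resulting walks.

\section{Preliminaries}

\subsection{Graphs and growth}

All graphs are connected, and $\N=\{1,2,\ldots\}$. We write $d$ for the metric of the host graph $G$, and $B(x,r)$ for its balls. A graph is \emph{quasi-transitive} if its automorphism group has finitely many orbits of vertices. A \emph{$(\gamma,c)$-quasi-isometric embedding} of $T$ into $G$ is a map $f\colon V(T)\to V(G)$ with
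\[
\gamma^{-1}d_T(y,z)-c\le d(f(y),f(z))\le \gamma\, d_T(y,z)+c\qquad\text{for all } y,z .
\]
If $T$ has bounded degree, then the fibres of $f$ have bounded size $M$, and so
\begin{equation}\label{balls}
\text{every ball of radius $r$ in $T$ has at most $M\,v(\gamma r+c)$ vertices}
\end{equation}
when $G$ is vertex-transitive. For the same reason, polynomial growth and the volume exponent are quasi-isometry invariants of bounded-degree graphs.

Every locally finite, quasi-transitive graph is quasi-isometric to a locally finite, vertex-transitive one: take one orbit, and join two of its vertices whenever their distance is below a large constant. Thus it suffices to prove Theorem~\ref{main} for vertex-transitive graphs. In the rest of this section $G$ is locally finite and vertex-transitive, and $o$ is a fixed vertex.

\begin{theorem}[Gromov \cite{Gromov}, Trofimov \cite{Trofimov}, Bass \cite{Bass}]\label{poly}
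If $G$ has polynomial growth, then it is quasi-isometric to a Cayley graph of a finitely generated nilpotent group, and there is an integer $\delta$ such that $v(r)/r^\delta$ is bounded away from $0$ and $\infty$ for $r\ge1$.
\end{theorem}

The next result is due to Breuillard, Green \& Tao \cite{BGT} for Cayley graphs, and to Tessera \& Tointon in general.

\begin{theorem}[{\cite[Theorem 1.3]{TT}}]\label{TT}
For every $K\geq 1$ there is $n_0$ such that if $v(3n)\le Kv(n)$ for some $n\ge n_0$, then $G$ is quasi-isometric to a locally finite Cayley graph of a virtually nilpotent group. In particular, $D(s)\to\infty$ unless $G$ has polynomial growth.
\end{theorem}

We also need a standard covering argument.

\begin{lemma}\label{cover}
For $s,t\in\N$, every ball of radius $2st$ in $G$ can be covered by at most $D(s)^{t-1}$ balls of radius $2s$. In particular, $v(2st)\le D(s)^{t-1}v(2s)$.
\end{lemma}
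\begin{proof}
Let $X$ be a maximal subset of $B(x,4s)$ whose vertices have pairwise distance greater than $2s$. The balls of radius $s$ around them are disjoint subsets of $B(x,5s)$, so $|X|\le D(s)$. The balls of radius $2s$ around them cover $B(x,4s)$. Hence if a set is covered by $n$ balls of radius $2s$, then its $2s$-neighbourhood is covered by $nD(s)$ such balls. Now use induction on $t$.
\end{proof}

\subsection{Unimodularity}

With the topology of pointwise convergence, $\Aut(G)$ is a locally compact group in which vertex stabilisers are compact and open. Let $\mu$ be the left Haar measure that gives the stabiliser of $o$ measure 1. The graph $G$ is \emph{unimodular} if all vertex stabilisers have measure 1; see \cite[Chapter 8]{LP}. Cayley graphs are unimodular.

\begin{lemma}\label{spread}
Let $G$ be unimodular, and let $g$ be distributed according to the normalised restriction of $\mu$ to $\{g\in\Aut(G) \mid d(o,g(o))\le r\}$. Then for all vertices $a,b$ and all $s\ge0$, the probability that $d(a,g(b))\le s$ is at most $v(s)/v(r)$.
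\end{lemma}
\begin{proof}
For any vertices $b,x$, the set $\{g\mid g(b)=x\}$ is a left coset of the stabiliser of $b$, and so it has measure 1. Thus the set from which $g$ is drawn has measure $v(r)$, while $\{g\mid g(b)\in B(a,s)\}$ has measure $v(s)$.
\end{proof}

If $G$ is not unimodular, then it has positive Cheeger constant by Soardi \& Woess \cite{SW}. The infinite binary tree embeds quasi-isometrically into every bounded-degree graph with positive Cheeger constant by Benjamini \& Schramm \cite{BS}. Every bounded-degree tree embeds quasi-isometrically into the binary tree, and so we have

\begin{theorem}[\cite{BS,SW}]\label{nonuni}
If $G$ is not unimodular, then every bounded-degree tree embeds quasi-isometrically into $G$.
\end{theorem}

\section{Proof of the embedding theorem}

The proof of Theorem~\ref{embedding} has three steps. We first show that it is enough to control the distances across branch vertices (Lemma~\ref{straighten}). We then cut $T$ into segments (Lemma~\ref{segments}), and choose the images of these segments (Lemma~\ref{random}).

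Until Section~\ref{sec general}, $T$ is a finite tree with at least one edge. A \emph{node} of $T$ is a vertex of degree other than 2. An \emph{arc} is a non-trivial path that joins two nodes and has no node in its interior. The arcs partition the edge set of $T$. Let $\delta(y)$ be the distance from $y$ to the nearest node.

\subsection{Straightening arcs}

\begin{lemma}\label{straighten}
Let $0<\eps\le1$ and $c\ge1$, and let $G$ be a locally finite graph. Suppose that $f\colon V(T)\to V(G)$ is 1-Lipschitz, and that
\begin{equation}\label{across}
d(f(y),f(z))\ge \eps\, d_T(y,z)-c\quad\text{whenever the $y$--$z$ path contains a node.}
\end{equation}
Then $T$ has a quasi-isometric embedding into $G$ whose constants depend only on $\eps$ and $c$.
\end{lemma}
\begin{proof}
Set $\Lambda:=4/\eps^2$. Let $P=y_0\ldots y_L$ be an arc, and put $w_i:=f(y_i)$. Give weight 1 to the edges of $G$ of the form $w_iw_{i+1}$, and weight $\Lambda$ to all other edges. Let $Q=x_0\ldots x_{L'}$ be a $w_0$--$w_L$ path of minimum weight. Then $\eps L-c\le L'\le L$. Subpaths of $Q$ have minimum weight too, so $|s-t|\le\Lambda\, d(x_s,x_t)$ for all $s,t$.

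Define $F(y_i):=x_{\lfloor iL'/L\rfloor}$. Doing so for every arc yields a 1-Lipschitz map $F\colon V(T)\to V(G)$ that agrees with $f$ on the nodes. Since $|i-j|L'/L\ge\eps|i-j|-c$, we have
\begin{equation}\label{same arc}
\Lambda\, d(F(y),F(z))\ge \eps\, d_T(y,z)-c-1\qquad\text{for all } y,z\in P.
\end{equation}

We claim that for every $y\in P$ there is $\bar y\in P$ with
\begin{equation}\label{close}
d(F(y),f(\bar y))\le \tfrac\eps2\big(\delta(\bar y)+c\big).
\end{equation}
This is clear if $F(y)$ is one of the $w_i$. Otherwise $F(y)$ is an inner vertex of a subpath $Q'$ of $Q$ whose endvertices are $w_p,w_q$ with $p<q$, and none of whose inner vertices is one of the $w_i$. All edges of $Q'$ have weight $\Lambda$. Comparing $Q'$ with the walk $w_p\ldots w_q$ shows that $Q'$ has length at most $(q-p)/\Lambda\le\frac\eps2(q-p)$. On the other hand, \eqref{across} gives
\[
d(w_p,w_q)\ge d(w_0,w_q)-p\ge \eps(q-p)-c-p .
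\]
Hence $q-p\le\frac2\eps(p+c)$. Using $w_L$ instead of $w_0$, we get $q-p\le \frac2\eps(L-q+c)\le\frac2\eps(L-p+c)$. Thus $q-p\le\frac2\eps(\delta(y_p)+c)$, and the length of $Q'$ is at most $\frac{\eps}{2}(\delta(y_p)+c)$. So $\bar y:=y_p$ satisfies \eqref{close}.

Let $u$ be either endvertex of $P$. Then $F(u)=f(u)$ and $\delta(\bar y)\le d_T(\bar y,u)$, so \eqref{same arc} and \eqref{close} imply
\[
\eps\, d_T(y,u)-c-1\le\Lambda\, d(F(y),f(u))\le\Lambda\big(2d_T(\bar y,u)+c\big).
\]
Therefore $d_T(y,u)\le c'(d_T(\bar y,u)+1)$ for some $c'\ge 1$ depending only on $\eps$ and $c$.

Now let $y\in P$ and $z\in P'$, where $P\neq P'$ are arcs. All paths from $P$ to $P'$ leave $P$ through the same endvertex and enter $P'$ through the same endvertex. Consequently
\[
d_T(y,z)\le c'\big(d_T(\bar y,\bar z)+2\big)\qquad\text{and}\qquad \delta(\bar y)+\delta(\bar z)\le d_T(\bar y,\bar z).
\]
Applying \eqref{across} to $\bar y,\bar z$ and then \eqref{close} twice, we obtain
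\[
d(F(y),F(z))\ge\tfrac\eps2\, d_T(\bar y,\bar z)-2c\ge\tfrac{\eps}{2c'}\,d_T(y,z)-2c-1.
\]
Together with \eqref{same arc}, this shows that $F$ is as desired.
\end{proof}

\subsection{Segments}

We cut every arc $y_0\ldots y_L$ into subpaths, called \emph{segments}. If $L\le2$, the segments are its edges. Otherwise let $2^m$ be the largest power of two not exceeding $L/3$, and cut at the vertices $y_i$ for which $i$ or $L-i$ belongs to $\{1,2,4,\ldots,2^m\}$. We write $|\sigma|$ for the length of a segment $\sigma$.

\begin{lemma}\label{segments}
Let $T$ be $\kappa$-porous.
\begin{enumerate}[\rm(a)]
\item If $y$ is a vertex of a segment $\sigma$, then $\delta(y)\le2|\sigma|$ and $|\sigma|\le4\delta(y)+1$.
\item Every path of length $\ell\ge1$ that contains a node contains a segment of length at least $\kappa\ell/12$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This is clear for segments containing a node, which have length 1. If $\sigma=y_{2^i}\ldots y_{2^{i+1}}$ with $i<m$, then $|\sigma|\le\delta(y)\le2|\sigma|$, and the same holds at the other end of the arc. The middle segment satisfies $L/3\le|\sigma|<4\cdot2^m$, and its vertices satisfy $2^m\le\delta(y)\le L/2$.

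(b) The nodes on the path cut it into pieces, each of which is a subpath of an arc and has a node as an endvertex. By porosity one of these pieces, $y_0\ldots y_t$ say, has length $t\ge\kappa\ell$. If $t\le12$, we take the segment $y_0y_1$. Otherwise $m\ge1$, and we let $i\le m$ be maximal with $2^i\le t$. Then $t<6\cdot 2^i$, so the segment $y_{2^{i-1}}\ldots y_{2^i}$ has length at least $t/12$.
\end{proof}

\subsection{The unimodular case}

We use the Lov\'asz Local Lemma in the following form \cite[Corollary 5.1.2]{AS}. Suppose each of finitely many events has probability at most $1/(4N)$, and is mutually independent of all but at most $N-1$ of the others. Then with positive probability none of them occurs.

Given $\kappa$, fix the constants
\[
K:=\lceil12/\kappa\rceil,\qquad k:=\lceil\log_2(10K)\rceil,\qquad C:=2^{3k+1}.
\]

\begin{lemma}\label{random}
Let $G$ be a locally finite, unimodular, vertex-transitive graph, and let $T$ be a finite $\kappa$-porous tree satisfying \eqref{hyp}. Put $A:=5R\cdot 2^{2k}$. Then there is an $A$-Lipschitz map $f\colon V(T)\to V(G)$ such that
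\[
d(f(y),f(z))\ge \frac{A}{15K}\,d_T(y,z)\quad\text{whenever the $y$--$z$ path contains a node.}
\]
\end{lemma}
\begin{proof}
Root $T$ at a node. Then every segment $\sigma$ leads away from the root, from a vertex $\sigma^-$ to a vertex $\sigma^+$. Its \emph{level} is $\lfloor\log_2|\sigma|\rfloor$.

\medskip\noindent\emph{The random map.}
Choose independent random automorphisms $g_\sigma$, one for each segment, where $g_\sigma$ is distributed as in Lemma~\ref{spread} with $r=A|\sigma|$. Assign an automorphism $h(u)$ to every endvertex $u$ of a segment by letting $h(\text{root})$ be the identity and setting $h(\sigma^+):=h(\sigma^-)g_\sigma$. For each $\ell\in\N$ and $x\in B(o,A\ell)$, fix a sequence $o=w_0,\ldots,w_\ell=x$ in which consecutive vertices have distance at most $A$. Let $f$ map the vertices of $\sigma$, in order, to the $h(\sigma^-)$-image of the sequence fixed for $\ell=|\sigma|$ and $x=g_\sigma(o)$.

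This defines an $A$-Lipschitz map $f$ with $f(u)=h(u)(o)$ for all endvertices $u$ of segments. As automorphisms preserve distances, $d(f(y),f(z))$ depends only on those $g_\tau$ for which $\tau$ shares an edge with the $y$--$z$ path.

\medskip\noindent\emph{The bad events.}
Deleting the edges and inner vertices of $\sigma$ leaves two subtrees. Let $U_\sigma^\pm$ be the set of vertices of the subtree containing $\sigma^\pm$ that lie within distance $K|\sigma|$ of $\sigma^\pm$. Let $E_\sigma$ be the event that
\[
d(f(y),f(z))\le A|\sigma|/15\qquad\text{for some $y\in U_\sigma^-$ and $z\in U_\sigma^+$.}
\]
If no $E_\sigma$ occurs, then $f$ is as required. Indeed, if $y\ne z$ and the $y$--$z$ path contains a node, then by Lemma~\ref{segments}(b) it contains a segment $\sigma$ with $d_T(y,z)\le K|\sigma|$. One of $y,z$ then lies in $U^-_\sigma$ and the other in $U^+_\sigma$.

Call a segment $\tau$ \emph{near} $\sigma$ if $d_T(\tau,\sigma)\le K|\sigma|$. The event $E_\sigma$ is determined by the $g_\tau$ with $\tau$ near $\sigma$. Such a $\tau$ has a vertex $y$ with $\delta(y)\le(K+2)|\sigma|$, so $|\tau|\le(4K+9)|\sigma|\le 2^k|\sigma|$ by Lemma~\ref{segments}(a). Thus
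\begin{equation}\label{levels}
\text{if $\sigma$ has level $j$, then $E_\sigma$ is determined by the $g_\tau$ of level at most $j+k$.}
\end{equation}

\medskip\noindent\emph{Their probabilities.}
Put $N_i:=\prod_{t=i-k}^{i+k}n_T(2^t)$. By the definition of $n_T$,
\begin{equation}\label{split}
\text{every set of diameter $\le 2^{i+k}$ splits into at most $N_i$ sets of diameter $\le 2^{i-k-1}$.}
\end{equation}
Let $\sigma$ have level $j$, and put $N_\sigma:=\max_{j\le i\le j+k}N_i$. Since $n_T(r)=2$ for $r<1$, we have $N_\sigma\le n_T(r)^{2k+1}$ for some $r\ge1$ with $2^{j-k}\le r\le2^{j+2k}$. The integer $s:=A|\sigma|/5$ lies between $R\cdot2^{j+2k}$ and $R\cdot 2^{j+2k+1}$, so $Rr\le s\le CRr$. As $C\ge(2k+1)(3k+6)$, hypothesis \eqref{hyp} yields
\[
D(s)\ge N_\sigma^{3k+6}.
\]

Fix arbitrary values for all $g_\tau$ with $\tau\ne\sigma$. For $y\in U^-_\sigma$ and $z\in U^+_\sigma$, the vertices $a:=h(\sigma^-)^{-1}(f(y))$ and $b:=h(\sigma^+)^{-1}(f(z))$ do not depend on $g_\sigma$, and $d(f(y),f(z))=d(a,g_\sigma(b))$. By Lemma~\ref{spread}, this distance is at most $s$ with probability at most $v(s)/v(5s)=1/D(s)$.

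The sets $U^\pm_\sigma$ have diameter at most $2K|\sigma|\le2^{j+k}$. By \eqref{split}, each splits into at most $N_\sigma$ sets of diameter at most $|\sigma|/15$, and we pick one representative from each of these. If $E_\sigma$ occurs, then $d(f(y),f(z))\le 3A|\sigma|/15=s$ for some representatives $y\in U^-_\sigma$ and $z\in U^+_\sigma$. Hence
\begin{equation}\label{prob}
\mathbb P\big(E_\sigma\mid (g_\tau)_{\tau\ne\sigma}\big)\le N_\sigma^2/D(s)\le N_\sigma^{-3k-4}.
\end{equation}

\medskip\noindent\emph{Choosing the automorphisms.}
We proceed in rounds $i=0,1,2,\ldots$, fixing in round $i$ the values of the $g_\tau$ of level $i$. Let $q_\sigma(i)$ be the probability of $E_\sigma$ when the $g_\tau$ of level at most $i$ have been fixed and the others are random. Call a segment of level $j$ \emph{active} in round $i$ if $j\le i\le j+k$. We will ensure that every such segment $\sigma$ satisfies
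\begin{equation}\label{invariant}
q_\sigma(i)\le N_\sigma^{-3k-4+3(i-j+1)}.
\end{equation}
For $i=j+k$ this gives $q_\sigma(i)<1$. By \eqref{levels}, $q_\sigma(j+k)$ is 0 or 1, so $E_\sigma$ does not occur. It therefore only remains to carry out round $i$.

For each active $\sigma$, of level $j$ say, we have $q_\sigma(i-1)\le N_\sigma^{-3k-4+3(i-j)}$. This follows from the previous round if $j<i$, and from \eqref{prob} if $j=i$. Sample the $g_\tau$ of level $i$, and let $F_\sigma$ be the event that \eqref{invariant} fails. The expectation of $q_\sigma(i)$ is $q_\sigma(i-1)$, so Markov's inequality gives
\[
\mathbb P(F_\sigma)\le N_\sigma^{-3}\le N_i^{-3}\le 1/(4N_i).
\]

The event $F_\sigma$ is determined by the $g_\tau$ of level $i$ with $\tau$ near $\sigma$. Let $\mathcal S$ consist of $\sigma$ and all active $\sigma'$ such that some $\tau$ of level $i$ is near both $\sigma$ and $\sigma'$. Then $F_\sigma$ is mutually independent of the $F_{\sigma'}$ with $\sigma'\notin\mathcal S$. For $\sigma'\in\mathcal S$ we have $d_T(\sigma^+,\sigma'^+)\le(2K+3)2^{i+1}$, so the set $\{\sigma'^+\mid\sigma'\in\mathcal S\}$ has diameter at most $(8K+12)2^i\le2^{i+k}$. For distinct active segments $\sigma',\sigma''$, the $\sigma'^+$--$\sigma''^+$ path contains $\sigma'$ or $\sigma''$, and so it has length at least $2^{i-k}$. Thus $|\mathcal S|\le N_i$ by \eqref{split}. By the Local Lemma, we can choose the $g_\tau$ of level $i$ so that no $F_\sigma$ occurs.
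\end{proof}

\subsection{The general case}\label{sec general}

\begin{proof}[Proof of Theorem~\ref{embedding}]
The degrees of $T$ are bounded by $n_T(2)$, which is finite by \eqref{hyp}. By Theorem~\ref{nonuni} we may thus assume that $G$ is unimodular.

Suppose first that $T$ is finite and has an edge, and let $f$ be given by Lemma~\ref{random}. Obtain $T^*$ from $T$ by replacing each edge with a path of length $A$, and extend $f$ to a 1-Lipschitz map on $T^*$. If the $y$--$z$ path in $T^*$ contains a node, then we can move each of $y,z$ at most $A$ steps towards that node to reach a vertex of $T$. It follows that \eqref{across} holds for $T^*$ with $\eps=1/(15K)$ and $c=4A$. By Lemma~\ref{straighten}, $T^*$ and hence $T$ embeds quasi-isometrically into $G$, with constants depending only on $\kappa$ and $R$.

If $T$ is infinite, apply this to the balls around a vertex $y$ of $T$. These are finite $\kappa$-porous trees satisfying \eqref{hyp}. By transitivity we may assume that all the resulting embeddings map $y$ to $o$. As $G$ is locally finite, a subsequence converges pointwise, and the limit is a quasi-isometric embedding of $T$.
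\end{proof}

\begin{rem}\label{necessary}
Conversely, suppose that a tree $T$ embeds quasi-isometrically into $G$. Then there is $C'$ such that $n_T(r)\le \max\{2, D(\lceil r/C'\rceil)^{C'^3}\}$ for all large $r$. Indeed, let $C'$ be a large integer. A set of diameter at most $r$ is mapped into a ball of radius $C'r$. By Lemma~\ref{cover}, this ball is covered by the stated number of balls of radius $2\lceil r/C'\rceil$, and their preimages have diameter at most $r/2$.
\end{rem}

\section{Trees and growth}

To prove Theorem~\ref{main} we need a supply of porous trees. For $S\subseteq\N\cup\{0\}$, let $T(S)$ be the rooted tree in which a vertex has two children if its depth lies in $S$, and one child otherwise. Call $S$ \emph{$\kappa$-porous} if every interval $I\subset[0,\infty)$ of finite positive length contains an open interval of length at least $\kappa|I|$ that avoids $S$. In that case every descending path of length $\ell$ in $T(S)$ has a subpath of length at least $\kappa\ell$ whose inner vertices have degree 2. As every path is a union of two descending paths, $T(S)$ is then $\kappa/2$-porous.

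\begin{lemma}\label{examples}
\begin{enumerate}[\rm(a)]
\item If every closed interval of length $r$ contains at most $e$ elements of $S$, then $n_{T(S)}(r)\le2^{e+1}$.
\item If $S=\{r_1,r_2,\ldots\}\subseteq\N$ with $r_{i+1}\ge2r_i$ for all $i$, then $S$ is $1/4$-porous.
\item Let $b\ge3$ and $u\ge1$ be integers, and let $S_b$ be the set of non-negative integers whose base-$b$ expansion avoids the digit $b-1$. Then $uS_b$ is $1/(2b^2)$-porous.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A set of diameter at most $r$ lies within distance $r$ of the last common ancestor of its vertices. It is thus covered by $2^e$ descending paths of length at most $r$, and we halve each of them.

(b) The interior of the upper half of $I$ contains at most one $r_i$.

(c) We may assume that $u=1$. If $|I|<2b$, then the integers cut $I$ into at most $2b+1$ pieces. Otherwise let $t$ be maximal with $2b^{t+1}\le|I|$. Then $I$ contains an interval $[xb^{t+1},(x+1)b^{t+1}]$ with $x\in\Z$. Its last open subinterval of length $b^t>|I|/(2b^2)$ avoids $S_b$.
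\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $G$ is vertex-transitive.

\medskip\noindent\emph{Polynomial growth.}
Suppose that $G$ has polynomial growth. Then (iii) holds because a geodesic ray, like $G$, has volume exponent 0, and no embedded tree has a larger one by \eqref{balls}. By Theorem~\ref{poly},
\begin{equation}\label{packing}
\begin{minipage}{0.85\textwidth}
for each $c>0$, the number of vertices of $B(o,r)$ with pairwise distance at least $cr$ is bounded independently of $r$.
\end{minipage}
\end{equation}
A quasi-isometrically embedded tree with infinitely many ends would violate \eqref{packing}: consider the vertices at a common large depth on many inequivalent rays starting at a root. This proves (ii).

For (i), we may assume by Theorem~\ref{poly} that $G$ is a Cayley graph of a nilpotent group that is not virtually cyclic. The abelianisation of such a group has rank at least 2, so there is a homomorphism $\pi$ from the group onto $\Z^2$. Choose $g_i$ with $\pi(g_i)=(1,i)$, and map the $t$th vertex of the $i$th ray of $R_n$ to $g_i^t$. This map and $\pi$ are Lipschitz, and their composition is a quasi-isometric embedding. Hence so is the map itself.

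\medskip
From now on $G$ does not have polynomial growth, so $D(s)\to\infty$ by Theorem~\ref{TT}.

\medskip\noindent\emph{Part (i).}
The tree $R_n$ is $1/2$-porous, and its doubling function is at most $2n$. Thus \eqref{hyp} holds for large $R$.

\medskip\noindent\emph{Part (ii).}
Let $C$ be the constant of Theorem~\ref{embedding} for $\kappa=1/8$. Choose $R$ such that $D(s)\ge2^{2C}$ for all $s\ge R$. Choose $r_1,r_2,\ldots\in\N$ such that $r_{i+1}\ge2r_i$, and $D(s)\ge2^{(i+2)C}$ for all $s\ge r_i$. Then $T:=T(\{r_1,r_2,\ldots\})$ is $1/8$-porous and contains a subdivision of the binary tree. Given $r\geq1$, let $q$ be the number of indices $i$ with $r_i\le r$. An interval of length $r$ contains at most $q+1$ of the $r_i$, so $n_T(r)\le2^{q+2}$ by Lemma~\ref{examples}(a). Thus \eqref{hyp} holds.

\medskip\noindent\emph{Part (iii).}
Let $\alpha\le1$ be the volume exponent of $G$. By \eqref{balls}, no embedded tree has a larger exponent, and a geodesic ray settles the case $\alpha=0$. So fix $0<\beta<\alpha$ and an integer $b\ge3$, and put $\theta:=\log(b-1)/\log b$. Since $\theta\to1$ as $b\to\infty$, it suffices to embed a tree of volume exponent at least $\beta\theta$.

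There are infinitely many powers of two $\rho$ with $\log v(\rho)-\log v(\rho/2)\ge\rho^\beta$, for otherwise $\log v(r)=O(r^\beta)$. For such a $\rho$ and an integer $s\le\rho/4$, Lemma~\ref{cover} gives $v(\rho)\le D(s)^{\rho/(2s)}v(\rho/2)$. Hence
\begin{equation}\label{inherit}
\log D(s)\ge s\rho^{\beta-1}\qquad\text{for all } s\in\N \text{ with } s\le\rho/4 .
\end{equation}

Let $C$ be the constant of Theorem~\ref{embedding} for $\kappa=1/(6b^2)$. Choose $R\ge2C$ such that $\log D(s)\ge6C$ for all $s\ge R$. Let $\rho_1<\rho_2<\ldots$ be powers of two as above, with $\rho_1$ large. Put $u_i:=\lceil\rho_i^{1-\beta}\rceil$, and let $h_i\geq 0$ be the largest integer such that
\[
H_i:=u_ib^{h_i}\le\rho_i/(32CR).
\]
Let $T_i$ consist of the vertices of $T(u_iS_b)$ of depth at most $H_i$. Obtain $T$ from a ray by identifying, for every $i$, the root of $T_i$ with the vertex at distance $\rho_i$ from the start of the ray.

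The tree $T_i$ has $2^{(b-1)^{h_i}}$ leaves, and $(b-1)^{h_i}=(b^{h_i})^\theta\ge(\rho_i^\beta/(64CRb))^\theta$. These leaves lie within distance $2\rho_i$ of the start of the ray, so $T$ has volume exponent at least $\beta\theta$. Every path in $T$ is a union of at most three pieces, each of which is a subpath of the ray or a descending path in some $T_i$. By Lemma~\ref{examples}(b) and (c), $T$ is $1/(6b^2)$-porous.

It remains to check \eqref{hyp}. Given $r\ge1$, call $T_j$ \emph{large} if $H_j>r/8$, and let $i$ be the least index of a large tree. Let $X\subseteq V(T)$ have diameter at most $r$. Large trees satisfy $\rho_j>r$, so they are pairwise more than $r$ apart, and $X$ meets at most one of them. By Lemma~\ref{examples}(a), the part of $X$ in that tree splits into at most $2^{r/u_i+2}$ sets of diameter at most $r/2$. The rest of $X$ lies within distance $r/8$ of the ray. We split it into four sets whose projections to the ray have diameter at most $r/4$; these sets have diameter at most $r/2$. Thus $\log n_T(r)\le 3+r/u_i$.

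If $Rr\le s\le CRr$, then $s\le 8CRH_i\le\rho_i/4$. So \eqref{inherit} yields $\log D(s)\ge Rr/u_i\ge2Cr/u_i$. Averaging this with $\log D(s)\ge6C$ gives $\log D(s)\ge C(3+r/u_i)$, which proves \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
By assumption, $v(\lambda^er)\ge v(r)^{2^e}$ for all $e,r\in\N$. Since $v(1)\ge2$, the condition is necessary by \eqref{balls}.

Conversely, the condition implies $n_T(r)\le v(a\lfloor r\rfloor)$ for $r\ge1$. Lemma~\ref{cover} gives $D(s)^{\lambda-1}\ge v(2\lambda s)/v(2s)\ge v(s)$. Let $C$ be the constant of Theorem~\ref{embedding} for $T$, choose $e$ with $2^e\ge C\lambda$, and put $R:=a\lambda^e$. For $s\ge Rr$ we then have $D(s)\ge v(s)^{1/\lambda}\ge v(a\lfloor r\rfloor)^C$, so \eqref{hyp} holds.
\end{proof}

\section{Linearly diverging subdivisions of the half-grid}\label{sec halin}

We now return to Halin's theorem. A ray $x_0x_1\ldots$ in $G$ is a \emph{quasi-geodesic} if $s\mapsto x_s$ is a quasi-isometric embedding. Two rays or sequences $(x_s)$ and $(y_t)$ \emph{diverge at rate} $c>0$ if $d(x_s,y_t)-c(s+t)$ is bounded below. We use the following form of Halin's theorem, due to Kurkofka, Melcher \& Pitz.

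\begin{theorem}[{\cite[Theorem 1]{KMP}}]\label{KMP}
Given any infinite collection of disjoint rays in one end of a graph, the graph contains a subdivision of the hexagonal half-grid all of whose vertical rays belong to that collection.
\end{theorem}

\begin{corollary}\label{linear Halin}
Every 1-ended, locally finite, quasi-transitive graph $G$ contains a subdivision of the hexagonal half-grid whose vertical rays are quasi-geodesics, any two of which diverge at a positive rate. There is such a subdivision with one rate for all pairs if and only if $G$ does not have polynomial growth.
\end{corollary}
\begin{proof}
The proof of Theorem~\ref{main} provides infinitely many quasi-isometric embeddings of the ray into $G$, any two of which diverge at a positive rate. For polynomial growth these come from the sequences $(g_i^t)_t$. Otherwise they come from rays of the subdivided binary tree, and then the rate and the Lipschitz constant are uniform. By interpolating with a fixed number of steps, we may assume that these maps are 1-Lipschitz. In the second case the rate remains uniform.

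Each of the resulting walks $w_0w_1\ldots$ visits every vertex only finitely often. Let $t_0$ be the time of its last visit to $w_0$, and let $t_{s+1}$ be the time of its last visit to $w_{t_s+1}$. Then $w_{t_0}w_{t_1}\ldots$ is a ray. Since the $t_s$ are strictly increasing, these rays are quasi-geodesics and diverge at the same rates as the walks. Any two of them have finite intersection, so by passing to tails we can make them disjoint. Now apply Theorem~\ref{KMP}.

If $G$ has polynomial growth, then by \eqref{packing} only finitely many rays can diverge pairwise at a given rate.
\end{proof}

The rays of Corollary~\ref{linear Halin} are obtained by joining geodesics and straightening the result, and so they need not be geodesics themselves.

\begin{problem}
Does every 1-ended, locally finite, vertex-transitive graph contain infinitely many geodesic rays, any two of which diverge at a positive rate?
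\end{problem}

Porosity is what allows us to fix the short segments before the long ones in Lemma~\ref{random}. Without it, short branches may be attached all along a long segment, and the two choices interfere. By Theorems~\ref{embedding} and~\ref{TT}, every porous tree with bounded doubling function embeds into every vertex-transitive graph of superpolynomial growth. We do not know whether porosity is needed for this.

\begin{problem}
Does every tree with bounded doubling function embed quasi-isometrically into every locally finite, vertex-transitive graph of superpolynomial growth?
\end{problem}

\end{document}
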